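\documentclass[10pt]{iopart}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}

\paper{Quantum Limit of Matter-Wave Detection}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the largest mean number of atoms that any detector lying beneath a plane can have counted from a falling cloud by a given time. For a long fall it is given by the semiclassical flux formula, advanced in time by $(\hbar/2\pi E)\ln(z_0/\ell)$, where $z_0$ is the height of release, $E=mgz_0$ and $\ell=(\hbar^2/2m^2g)^{1/3}$. The bound holds for arbitrary detector dynamics and atomic statistics, and its coefficient cannot be reduced. It follows that a detector which reproduces the mean arrival time of the flux must reproduce the whole distribution.
\end{abstract}

\nosections
Much of what is known about ultracold gases has been learnt by letting them fall. With metastable helium the atoms can be registered one at a time as they strike a plate beneath the trap \cite{robert}, and the times of these events carry information about the state of the cloud. To extract it we need a rule which connects the wavefunction to the counts.

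Whitlock, Barnett and Jeffers \cite{wbj} obtained such a rule by analogy with photo-detection. For $N$ atoms and unit efficiency, their mean count up to time $t$ is
\begin{equation}
\bar n(t)=N\int_0^t J(s)\,ds, \label{eq:wbj}
\end{equation}
where $J$ is the downward flux per atom through the plane of the detector. It is calculated as though the detector were absent. They evaluated it for a Gaussian wavepacket and showed that it contains a dispersive correction to the product of density and mean velocity. The flux has also been used in the theory of atomic correlation experiments \cite{gomes}.

This rule cannot be exact. The flux can be negative \cite{allcock,bm}, and no measurement reproduces it even on a natural class of states for which it is positive \cite{vona}. Flux-across-surfaces theorems \cite{daumer} concern the undisturbed wave, whereas a detector changes the wave in front of it \cite{gtz}. This back-action has been calculated for particular models, notably complex potentials \cite{allcock,braungardt} and absorbing boundaries \cite{werner,tumulka}, which have recently been compared with the flux and with each other \cite{jozani,kaimal}. Several competing distributions for a falling condensate are compared in \cite{naidon}, and model clocks suggest that $\hbar/E$ limits the accuracy of an arrival time \cite{aharonov}. To our knowledge, however, there is no sharp statement about (\ref{eq:wbj}) which applies to every detector. We will derive one here.

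We take the detector to fill the region $z\le0$. As in \cite{wbj}, we neglect interactions involving atoms above it. We use units in which $\hbar=2m=mg=1$, so that lengths are measured in $\ell=(\hbar^2/2m^2g)^{1/3}$ and the vertical motion has the Hamiltonian $H=-\partial_z^2+z$. The height of release is written $z_0=k^2$. Then $k$ is both the classical time of fall and the wavenumber on impact, and $E=k^2$.

Let $z$ be the height of one of the $N$ identical atoms. We regard the complete state as a function of $z$ with values in a Hilbert space $\mathcal K$. This space describes everything else: the transverse motion, the other atoms, the apparatus and, for a mixed state, a purifying system. We make only two assumptions about the detector.

The first is that it does not act on an atom which is above the plane. For $z>0$ the total Hamiltonian is then $H$ plus a possibly time-dependent operator on $\mathcal K$, which we remove by passing to its interaction picture. The resulting wavefunction $\Psi$ satisfies $\|\Psi\|\le1$ and $i\partial_s\Psi=H\Psi$ for $z>0$. We impose no boundary condition, and use this equation only in the weak form
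\begin{equation}
\frac{d}{ds}(f,\Psi)=\bigl((\partial_s+iH)f,\Psi\bigr), \label{eq:weak}
\end{equation}
for test functions $f$ which vanish, together with $\partial_zf$, at $z=0$. Norms and inner products refer to $z>0$ unless we say otherwise.

The second assumption is that a counted atom is retained by the detector. The mean number of atoms above the plane is $N\|\Psi\|^2$, so the mean counted fraction $G=\bar n/N$ obeys
\begin{equation}
G(t)\le1-\|\Psi(t)\|^2. \label{eq:retain}
\end{equation}
These assumptions allow reflection, memory, dead time, saturation and feedback. They also allow a detector designed with full knowledge of the incoming state.

The initial state is $\varphi(z-k^2)$, where $\varphi$ is a normalized $\mathcal K$-valued Schwartz function, that is, smooth and rapidly decreasing with all its derivatives. This includes the Gaussian of \cite{wbj}, and harmonically trapped ideal Bose and Fermi gases. We keep the profile fixed and take $k$ large. Constants, including those in $O(\cdot)$, depend on the Schwartz seminorms of $\varphi$, but not on $k$, $N$ or the detector. We write $\jb{x}=(1+x^2)^{1/2}$, and $O(k^{-\infty})$ for a term smaller than every inverse power of $k$.

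Let $\psi$ be the wave which falls with no detector present, and put
\begin{equation}
\fl F(t)=\int_{-\infty}^0|\psi(z,t)|^2dz,\qquad J=\frac{dF}{dt},\qquad
\Delta=\frac{\ln k}{\pi k^2}.
\end{equation}
Apart from the negligible constant $F(0)$, the flux formula (\ref{eq:wbj}) says that $G=F$. We will prove the following three results.

(i) {\it For every detector and every $t\ge0$,}
\begin{equation}
G(t)\le F(t)+\Delta\,J(t)+\frac{C\ln\ln k}{k^2\jb{t-k}^2}. \label{eq:upper}
\end{equation}

(ii) {\it Let all the atoms occupy one mode, and let $t=k+u$, where $u$ is fixed and the Fourier transform $\hat\varphi(u)$ is not zero. Then there is a detector for which}
\begin{equation}
G(t)\ge F(t)+\Delta\,J(t)-C_u\frac{\ln\ln k}{k^2}. \label{eq:lower}
\end{equation}

(iii) {\it The absorbing boundary $\partial_z\Psi=-ik\Psi$ at $z=0$, which depends neither on time nor on $\varphi$, gives $|G(t)-F(t)|\le Ck^{-2}$ for all $t\ge0$.}

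In (ii), $J(t)$ tends to $|\hat\varphi(u)|^2>0$. The first two results therefore identify the largest possible count as that given by the flux a time $\Delta$ later, up to a relative error in $\Delta$ of order $\ln\ln k/\ln k$. In ordinary units,
\begin{equation}
\Delta=\frac{\hbar}{2\pi E}\ln\frac{z_0}{\ell}. \label{eq:delta}
\end{equation}

We begin the derivation with the undisturbed wave, which is
\begin{eqnarray}
\psi(z,t)=e^{-itz-it^3/3}\,(e^{it\partial^2}\varphi)(z+t^2-k^2), \label{eq:free}\\
(e^{it\partial^2}\varphi)(y)=(2it)^{-1/2}e^{iy^2/4t}A_t(y/2t). \label{eq:far}
\end{eqnarray}
Here $A_t$ is the unitary Fourier transform of $e^{iz^2/4t}\varphi(z)$. For $t\ge1$ its Schwartz seminorms are bounded, and $A_t=\hat\varphi+O(1/t)$. For $t\le1$ the seminorms of $e^{it\partial^2}\varphi$ itself are bounded, and the wave at the plane is $O(k^{-\infty})$.

At $z=0$ the argument of $A_t$ is $q=(t^2-k^2)/2t$, which satisfies $|q|\ge|t-k|/2$. The explicit phase has $z$-derivative $q-t=-k-(t-k)^2/2t$. Hence, for every $n$,
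\begin{equation}
\fl|\psi(0,t)|\le\frac{C_n}{k^{1/2}\jb{t-k}^{n}},\qquad
|(\partial_z+ik)\psi(0,t)|\le\frac{C_n}{k^{3/2}\jb{t-k}^{n}}. \label{eq:bdry}
\end{equation}
With $\rho(t)=|\psi(0,t)|^2$, this gives
\begin{equation}
J(t)=2k\rho(t)+O(k^{-2}\jb{t-k}^{-n}). \label{eq:Jrho}
\end{equation}
We also have $F(t)=\int_{-\infty}^q|A_t|^2$. Thus $F$ is $O(\jb{t-k}^{-n})$ for $t\le k$, as is $1-F$ for $t\ge k$. For $t=k+u$ with $u$ fixed, $J\to|\hat\varphi(u)|^2$ and $F\to\int_{-\infty}^u|\hat\varphi|^2$.

A detector can do nothing before the cloud approaches it. To see this, put $\tau=k^{1/4}$ and let $\xi(z)$ be a smooth step which rises from $0$ to $1$ inside the interval $(0,1)$. For $s\le k-\tau$, equations (\ref{eq:free}) and (\ref{eq:far}) show that $\psi$ and $\partial_z\psi$ have norm $O(k^{-\infty})$ on $z<1$. Taking $f=\xi\psi$ in (\ref{eq:weak}), we find $(\psi,\Psi)=1+O(k^{-\infty})$. Both norms are at most one, so the disturbance $\chi=\Psi-\psi$ obeys
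\begin{equation}
\|\chi(s)\|=O(k^{-\infty}),\qquad 0\le s\le k-\tau. \label{eq:early}
\end{equation}
This proves (\ref{eq:upper}) for $t\le k-\tau$. For $t\ge k+\tau$ it follows from $G\le1$ and the decay of $1-F$ and $J$. From now on we take $|t-k|\le\tau$.

We next separate the part of the wave which a detector can influence from the part which it cannot. For this we use the Mellin transform
\begin{equation}
\fl\tilde f(\nu)=\int_0^\infty x^{-1/2-i\nu}f(x)\,dx,\qquad
\|f\|^2=\frac1{2\pi}\int|\tilde f(\nu)|^2d\nu .
\end{equation}
The variable $\nu$ is the symmetrized product of position and momentum, and is negative for an approaching atom. Its use to distinguish incoming from outgoing waves comes from scattering theory \cite{mourre,perry}.

We need the transform of $\psi_\kappa(x)=e^{i(t-\kappa)x}\psi(x,t)$, where $|\kappa-k|\le\tau$. By (\ref{eq:free}) this is a superposition of waves $e^{-i(\kappa-p)x}$, with amplitudes $\hat\varphi(p)$ times a phase. We multiply $\hat\varphi(p)$ by $\zeta(p/\kappa)$, where $\zeta$ is smooth, is supported in $(-\frac12,\frac12)$ and equals one near zero. The resulting function $X$ differs from $\psi_\kappa$ by $O(k^{-\infty})$ in norm.

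Put $\sigma=\frac12-i\nu$, allowing $\nu$ to be complex with $\frac14\le{\rm Re}\,\sigma\le\frac12$. Each plane wave has the transform $\Gamma(\sigma)[i(\kappa-p)]^{-\sigma}$, as may be seen by inserting a vanishing exponential damping. Therefore
\begin{equation}
\tilde X(\nu)=\Gamma(\sigma)(i\kappa)^{-\sigma}Y(\sigma), \label{eq:mellin}
\end{equation}
where $Y(\sigma)$ is the value that $\psi(0,t)$ would take if $\hat\varphi(p)$ were multiplied by $\zeta(p/\kappa)(1-p/\kappa)^{-\sigma}$.

This multiplier equals one at $p=0$ and has derivative $O(\jb{|\nu|}/k)$. It thus changes $\hat\varphi$ and its derivative by $O(\jb{|\nu|}/k)$ in $L^2$, and hence changes $\varphi$ by the same order in $L^1$. The free propagator is bounded by $(4\pi t)^{-1/2}$, so
\begin{equation}
Y(\sigma)=\psi(0,t)+O(\jb{|\nu|}k^{-3/2}). \label{eq:Y}
\end{equation}
For real $\nu$ the other factor in (\ref{eq:mellin}) is given by the reflection formula for the gamma function:
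\begin{equation}
\frac1{2\pi}\left|\Gamma(\sigma)(i\kappa)^{-\sigma}\right|^2=\frac1{\kappa(1+e^{2\pi\nu})}. \label{eq:fermi}
\end{equation}
Near the plane, then, each unit interval of negative $\nu$ holds a probability of about $\rho/\kappa$. We fix $a=1/\ln k$, so that $k^a=e$. Stirling's formula, with (\ref{eq:bdry}) and (\ref{eq:Y}), also gives
\begin{equation}
|\tilde X(\nu-ia)|\le Ck^{-1}\jb{\nu},\qquad\nu\ {\rm real}. \label{eq:shift}
\end{equation}

We now show that the components with large negative $\nu$ are almost beyond the reach of any detector. Suppose that $\chi$ solves the {\it free} equation $i\partial_s\chi=-\partial_x^2\chi$ in $x>0$ for $-T\le s\le0$, with $\|\chi\|\le2$. For $\Lambda\ge1$, define $f$ by
\begin{equation}
\tilde f(\nu)=S(\nu)\tilde X(\nu),\qquad S(\nu)={\textstyle\frac12}\,{\rm erfc}(\nu+\Lambda).
\end{equation}
The factor $S$ is an entire function which selects $\nu<-\Lambda$. Writing $\nu_-=\max(-\nu,0)$, we claim that
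\begin{eqnarray}
|(f,\chi(0))|\le\|f\|\,\|\chi(-T)\|+Ca^{-1}T^{a/2}M, \label{eq:protect}\\
M=\int|\tilde f(\nu-ia)|\jb{\nu}^2e^{-\pi\nu_-/2}\,d\nu .
\end{eqnarray}
The proof is a duality argument, of the kind used to estimate the cost of boundary control \cite{miller}.

It is enough to prove the claim with $X$ replaced by a smooth function of compact support in $(0,\infty)$. Such functions approximate $X$ both in $L^2$ and in $L^1(x^{-1/2-a}dx)$, and both sides of (\ref{eq:protect}) converge under this approximation. After the replacement, $\tilde f$ is entire and rapidly decreasing in every horizontal strip. Hence $f$, extended by zero to $x<0$, is a Schwartz function.

Let $f_r=e^{-ir\partial^2}f$ be its free evolution backwards through a time $r$, and let $\alpha_j(r)=\partial_x^jf_r(0)$ for $j=0,1$. We insert the inverse Mellin transform of $f$ into the free propagator and use
\begin{equation}
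\int_0^\infty y^{\beta-1}e^{-cy^2}dy={\textstyle\frac12}\Gamma(\beta/2)\,c^{-\beta/2},
\end{equation}
letting $c\to i/4r$ from ${\rm Re}\,c>0$. The rapid decrease of $\tilde f$ justifies this limit. With numerical constants $c_j$, the result is
\begin{equation}
\fl\alpha_j(r)=c_j\,r^{-1/4-j/2}\int\tilde f(\nu)\,
\Gamma\!\left(\frac14+\frac j2+\frac{i\nu}2\right)e^{\pi\nu/4}(4r)^{i\nu/2}\,d\nu .
\end{equation}
We move the contour to ${\rm Im}\,\nu=-a$, crossing no poles. On the new contour, Stirling's formula bounds the product of the gamma function and the exponential by $C\jb{\nu}e^{-\pi\nu_-/2}$, where $\nu$ now denotes the real part. Applying $r\partial_r$ costs one more factor of $\jb{\nu}$. Thus
\begin{equation}
|\alpha_j(r)|+r|\alpha_j'(r)|\le CMr^{-1/4-j/2+a/2}.
\end{equation}

To remove these boundary values, take a smooth function $\omega$ of compact support which equals one near zero, and put
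\begin{equation}
B_r(x)=[\alpha_0(r)+x\alpha_1(r)]\,\omega(x/\sqrt r).
\end{equation}
Scaling gives
\begin{equation}
\fl\|B_r\|\le CMr^{a/2},\qquad
\|\partial_rB_r\|+\|\partial_x^2B_r\|\le CMr^{-1+a/2}.
\end{equation}
The difference $f_r-B_r$ vanishes with its derivative at $x=0$, and tends to $f$ as $r\to0$. We use it as the test function, at time $s=-r$, in the free version of (\ref{eq:weak}). Since $f_r$ is an exact solution,
\begin{equation}
\fl|(f,\chi(0))|\le\|f\|\,\|\chi(-T)\|+2\|B_T\|+CM\int_0^Tr^{-1+a/2}dr,
\end{equation}
and this proves (\ref{eq:protect}).

Gravity can now be included without approximation. Put $t_1=k-\tau$ and consider the trajectory $b(s)=(s-t_1)(t-s)$. It is a path of free fall which leaves the plane at $t_1$ and returns at $t$. The substitution
\begin{equation}
\fl\chi(z,s)=e^{i\dot b(s)z/2+i\vartheta(s)}\,\chi^{\rm f}(z-b(s),s),\qquad\dot\vartheta=-\dot b^2/4,
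\end{equation}
turns the equation for the disturbance into the free equation for $\chi^{\rm f}$. Because $b\ge0$ between $t_1$ and $t$, the whole half-line $x=z-b(s)>0$ lies above the detector. We may therefore apply (\ref{eq:protect}) with $T=t-t_1\le2\tau$, for which $T^{a/2}\le C$.

The same substitution turns $\psi(\cdot,t)$ into $\psi_\kappa$ with $\kappa=(t+t_1)/2$, up to a constant phase which we choose to be one. The first term on the right of (\ref{eq:protect}) is negligible by (\ref{eq:early}). From (\ref{eq:shift}) and the Gaussian decay of $S$ for $\nu>-\Lambda$, we have $M\le Ck^{-1}\Lambda^3e^{-\pi\Lambda/2}$. Hence
\begin{equation}
|(f,\chi^{\rm f}(t))|\le Ck^{-1}\Lambda^3e^{-\pi\Lambda/2}\ln k+O(k^{-\infty}). \label{eq:leak}
\end{equation}

In this frame the full wave is $\Psi^{\rm f}=\psi_\kappa+\chi^{\rm f}$. We combine (\ref{eq:retain}) with the inequality $\|\Psi^{\rm f}\|^2\ge2{\rm Re}(f,\Psi^{\rm f})-\|f\|^2$ and with $\|\psi_\kappa\|^2=1-F$. This gives
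\begin{equation}
G(t)\le F(t)+\|\psi_\kappa-f\|^2+2|(f,\chi^{\rm f}(t))|. \label{eq:master}
\end{equation}
For $\Lambda=O(\ln k)$, equations (\ref{eq:mellin})--(\ref{eq:fermi}) show that
\begin{eqnarray}
\|\psi_\kappa-f\|^2&=&\frac1\kappa\int\frac{(1-S)^2|Y|^2}{1+e^{2\pi\nu}}\,d\nu+O(k^{-\infty})\nonumber\\
&=&\frac{\rho(t)}\kappa\,[\Lambda+O(1)]+O(\Lambda^2k^{-3}). \label{eq:loss}
\end{eqnarray}
By (\ref{eq:Jrho}), $\rho/\kappa=J/2k^2+O(\tau k^{-3})$. We now choose
\begin{equation}
\Lambda=\frac2\pi\ln\!\left[k(\ln k)^4\jb{t-k}^2\right].
\end{equation}
The right side of (\ref{eq:leak}) becomes $O(k^{-2}\jb{t-k}^{-2})$. So does $\tau\Lambda^2k^{-3}$, because $|t-k|\le k^{1/4}$. Using the rapid decay of $\rho$ and $J$ in $t-k$, we see that (\ref{eq:loss}) equals $\Delta J+O(k^{-2}\jb{t-k}^{-2}\ln\ln k)$. Equation (\ref{eq:master}) then completes the proof of (i).

It remains to show that a detector can take the part of the wave which this argument leaves unprotected. It does so by using a few of the atoms that have already arrived to build an evanescent wave above the plane. At time $t$ this wave interferes destructively with the approaching cloud.

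For a condensate we need treat only one atom, with $\mathcal K=L^2({\bf R}^2)$ describing its transverse motion. We now take $\kappa=t=k+u$, so that $\psi_\kappa=\psi(\cdot,t)$, and set
\begin{eqnarray}
\fl\Lambda=\frac2\pi\ln\frac k{\ln k},\qquad
W(\nu)=\frac1{\sqrt\pi}\int_{-\Lambda}^0e^{-(\nu-\mu)^2}d\mu,\\
\fl\gamma(w)=\frac{e^{-i\pi/4}}{2\pi}\int W(\nu)e^{-\pi\nu/2-i\nu w}d\nu\nonumber\\
=\frac{e^{-i\pi/4}}{2\pi}\,e^{-(w-i\pi/2)^2/4}\int_{-\Lambda}^0e^{-\pi\mu/2-i\mu w}d\mu .
\end{eqnarray}
The last form shows that $|\partial_w^j\gamma|\le C_j\Lambda^je^{\pi\Lambda/2}e^{-w^2/5}$. For $z\ge0$ and $r\ge0$ we define
\begin{equation}
\fl\chi(z,t-r)=-\psi(0,t)\int\gamma(w)\,e^{w/2}
\exp\!\left(-\kappa e^wz-i\kappa^2e^{2w}r\right)dw. \label{eq:evan}
\end{equation}
This is a superposition of evanescent solutions of the free equation.

At $r=0$, Fourier inversion shows that its Mellin transform is $-\psi(0,t)\Gamma(\sigma)(i\kappa)^{-\sigma}W(\nu)$. It therefore cancels the components of (\ref{eq:mellin}) with $-\Lambda<\nu<0$. More precisely, (\ref{eq:Y}) and (\ref{eq:fermi}) give, at time $t$,
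\begin{eqnarray}
\|\psi\|^2-\|\psi+\chi\|^2
&=&\frac\rho\kappa\int\frac{2W-W^2}{1+e^{2\pi\nu}}\,d\nu+O(\Lambda^2k^{-3})\nonumber\\
&=&\Delta\,J(t)+O(k^{-2}\ln\ln k). \label{eq:gain}
\end{eqnarray}

We must check that this wave needs only a small supply of atoms, and only for a short time. The function $e^{w/2}\exp(-\kappa e^wz)$ has norm $(2\kappa)^{-1/2}$, and each of its $w$-derivatives has a norm of the same order. We have $|\psi(0,t)|\kappa^{-1/2}e^{\pi\Lambda/2}\le C/\ln k$. An integration by parts in $w$ against the oscillating factor in (\ref{eq:evan}) gains $C\Lambda/k^2r$, the resulting powers of $e^{-w}$ being absorbed by the Gaussian. Thus, for every $n$ and for $j=0,1$,
\begin{equation}
\|z^j\chi(t-r)\|\le\frac{C_n}{k^j\ln k}\min\left\{1,\left(\frac\Lambda{k^2r}\right)^{n}\right\}. \label{eq:small}
\end{equation}

We extend $\chi$ below the plane by $\chi(z)=3\chi(-z)-2\chi(-2z)$, which keeps it and its first derivative continuous. Let $\theta(s)$ be a smooth switch which rises from zero at $s=t-1/k$ to one at $s=t-1/2k$. On the whole line we put
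\begin{equation}
\Phi(z,s)=\psi(z,s)+\theta(s)\chi(z,s)-\lambda(s)\,\xi(-z)\psi(z,s),
\end{equation}
where the real number $\lambda(s)$ is chosen to normalize $\Phi$. The normalization condition is a quadratic equation in $\lambda$. Its constant term is $O(1/\ln k)$ by (\ref{eq:small}). For $t-1/k\le s\le t$ its linear coefficient is $-2F(t)+o(1)$, which is bounded away from zero because $\hat\varphi(u)\ne0$. There is thus a smooth root $\lambda=O(1/\ln k)$ which vanishes when $\theta$ does. In particular $\Phi=\psi$ for $s\le t-1/k$.

Let $R=(i\partial_s-H)\Phi$, and let $R_+$ and $R_-$ be its parts above and below the plane. Above the plane $R_+=i\dot\theta\chi-\theta z\chi$, so (\ref{eq:small}) gives
\begin{equation}
\int_0^t\|R_+\|\,ds=O(k^{-3}). \label{eq:res}
\end{equation}
In the rest of this construction, norms and inner products are taken over the whole line. Let $v$ be the part of $\Phi$ below the plane. Its norm is bounded away from zero for $t-1/k\le s\le t$. During this interval the detector applies the coupling
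\begin{equation}
V=\frac{|R_-\rangle\langle v|+|v\rangle\langle R_-|}{\|v\|^2}
-\frac{{\rm Re}(v,R_-)}{\|v\|^4}\,|v\rangle\langle v| .
\end{equation}
This operator is bounded and self-adjoint, and acts only in $z<0$. It satisfies
\begin{equation}
V\Phi=R_--iv\,{\rm Im}(v,R_-)/\|v\|^2 .
\end{equation}

The norm of $\Phi$ is constant, so ${\rm Im}(\Phi,R)=0$ and hence $|{\rm Im}(v,R_-)|\le\|R_+\|$. It follows that $\|(i\partial_s-H-V)\Phi\|\le C\|R_+\|$. By unitarity and (\ref{eq:res}), the exact evolution under $H+V$ stays within $O(k^{-3})$ of $\Phi$. At time $t$ the detector traps and counts every atom in $z<0$. Above the plane $\Phi(t)=\psi+\chi$, so (\ref{eq:gain}) gives (\ref{eq:lower}). This proves (ii).

Result (iii) is much simpler. The absorbing boundary of \cite{werner,tumulka} generates a contraction semigroup, and the count is the norm which it removes. We may start from $\xi\psi(\cdot,0)$, which satisfies the boundary condition, at a cost of $O(k^{-\infty})$. At the plane the disturbance $\chi=\Psi-\psi$ obeys $\partial_z\chi=-ik\chi+D$, where $D=-(\partial_z+ik)\psi(0,s)$. The continuity equation gives
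\begin{equation}
\frac d{ds}\|\chi\|^2\le2|\chi(0,s)|\,|D|-2k|\chi(0,s)|^2\le\frac{|D|^2}{2k}.
\end{equation}
By (\ref{eq:bdry}) the time integral of the right side is $O(k^{-4})$. Hence $\|\chi\|\le Ck^{-2}$ at all times, and (iii) follows.

We can now replace the analogy behind (\ref{eq:wbj}) by a condition which can be tested. For any detector, let
\begin{equation}
\delta=\int_0^\infty(1-G)\,dt-\int_0^\infty(1-F)\,dt
\end{equation}
be the amount by which its mean detection time exceeds that of the flux. We have $|G-F|=F-G+2\max(G-F,0)$. By (\ref{eq:Jrho}), the positive part of $J$ has integral $1+O(k^{-2})$. Integrating (\ref{eq:upper}) therefore gives
\begin{equation}
\int_0^\infty|G(t)-F(t)|\,dt\le\delta+2\Delta+O(k^{-2}\ln\ln k). \label{eq:rigid}
\end{equation}
When $J\ge0$, the left side is the Wasserstein distance between the two distributions of arrival times. A detector which is not late on average must thus follow the flux throughout the pulse, whatever its internal workings.

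This accuracy is sufficient to resolve the dispersive correction of \cite{wbj}. The product of density and mean velocity is $2t\rho$ in our units. By (\ref{eq:Jrho}) it differs from $J$ by $2(t-k)\rho+O(k^{-2})$, which is of order $1/k$. The dependence on the detector allowed by (\ref{eq:rigid}) is of order $k^{-2}\ln k$ once $\delta$ is of that order.

As an illustration we take the figures used in \cite{wbj} for metastable helium: a mass of $6.68\times10^{-27}$\,kg and a fall lasting $0.1$\,s. These give $\ell\approx2.3\,\mu$m, $z_0/\ell\approx2.1\times10^4$ and $\hbar/E\approx33$\,ns, so that (\ref{eq:delta}) is about $50$\,ns. For a cloud of initial width near $\ell$, the dispersive correction corresponds to a few microseconds. These numbers indicate scales only, since we have not evaluated the constants in the remainder terms.

To summarize, the flux formula is the upper envelope of the counting curves of all detectors which act beneath the plane and retain their atoms, apart from the time advance (\ref{eq:delta}). The advance arises because a detector can alter the incoming components with $\nu\approx-\Lambda$ only through a tunnelling amplitude of order $e^{-\pi\Lambda/2}$. Its coefficient is exact in the limit of a long fall. A simple absorbing boundary follows the flux without the logarithmic gain.

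The detector which attains the bound is tailored to the condensate mode and to the chosen time, and its coupling is non-local within $z<0$. It would be interesting to know how much of the advance can be obtained with a local potential. It also remains to include interactions during the fall, and to find the corresponding limits for higher moments of the count.

\begin{thebibliography}{99}
\bibitem{robert} Robert A {\it et al} 2001 {\it Science} {\bf 292} 461
\bibitem{wbj} Whitlock N K, Barnett S M and Jeffers J 2003 arXiv:cond-mat/0306288
\bibitem{gomes} Viana Gomes J, Perrin A, Schellekens M, Boiron D, Westbrook C I and Belsley M 2006 arXiv:quant-ph/0606147
\bibitem{allcock} Allcock G R 1969 {\it Ann. Phys.} {\bf 53} 253, 286, 311
\bibitem{bm} Bracken A J and Melloy G F 1994 {\it J. Phys. A: Math. Gen.} {\bf 27} 2197
\bibitem{vona} Vona N, Hinrichs G and D\"urr D 2013 arXiv:1307.4366
\bibitem{daumer} Daumer M, D\"urr D, Goldstein S and Zangh\`\i\ N 1996 {\it Lett. Math. Phys.} {\bf 38} 103
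\bibitem{gtz} Goldstein S, Tumulka R and Zangh\`\i\ N 2024 Arrival times versus detection times {\it Found. Phys.} {\bf 54} 63
\bibitem{braungardt} Braungardt S, Rodr\'\i guez M, Glauber R J and Lewenstein M 2011 arXiv:1110.4250
\bibitem{werner} Werner R 1987 {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 47} 429
\bibitem{tumulka} Tumulka R 2016 arXiv:1601.03715
\bibitem{jozani} Jozani A and Tumulka R 2026 arXiv:2603.22044
\bibitem{kaimal} Kaimal R and Tumulka R 2026 arXiv:2610.11865
\bibitem{naidon} Naidon P, Happ L and Boiron D 2026 arXiv:2606.20281
\bibitem{aharonov} Aharonov Y, Oppenheim J, Popescu S, Reznik B and Unruh W G 1998 {\it Phys. Rev. A} {\bf 57} 4130
\bibitem{mourre} Mourre E 1979 {\it Commun. Math. Phys.} {\bf 68} 91
\bibitem{perry} Perry P A 1980 {\it Duke Math. J.} {\bf 47} 187
\bibitem{miller} Miller L 2004 arXiv:math/0402058
\end{thebibliography}

\end{document}
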